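# A short proof of the braid relations for the Allcock ball quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the incidence graph of $\mathbb P^2(\mathbb F_3)$. Basak proved, with computer assistance, that the 26 natural meridians in the orbifold fundamental group of the mirror complement in Allcock's 13-dimensional ball quotient satisfy the Artin relations of $D$. We give a short, self-contained proof by hand. A single inequality, checked at four explicit vectors, controls all the mirrors.

## 1. Introduction

Let $L$ be the complex Lorentzian Leech lattice and $\Gamma=\mathbb P\mathrm{Aut}(L)$. Let $Y^\circ$ be the complement of the mirrors of $\Gamma$ in complex hyperbolic 13-space. Allcock's monstrous proposal [A1] predicts that $G=\pi_1^{\rm orb}(Y^\circ/\Gamma)$ maps onto the bimonster. The main theorem of Basak's paper [B2, Theorems 4.4 and 4.7] says that 26 specific meridians in $G$ satisfy the Artin relations of $D$. Allcock and Basak later showed that these meridians generate $G$ [AB1], and that $G$ modulo the squares of meridians is the bimonster or $\mathbb Z/2$ [AB2]. Both papers quote [B2] for the relations.

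**Previous proofs.** I know of two routes to the relations.

1. Basak [B2] builds a 2-cell from totally geodesic triangles and perturbs it off the mirrors. He uses his earlier determination of the mirrors nearest the base point [B1]. Machine-evaluated distance estimates and a classification into seven types of roots leave 130 mirrors, which are then tested by computer.

2. Heckman and Rieken [HR] proved Heckman's conjecture [H] that no mirror meets the interior of the real hyperbolic polytope bounded by the 26 mirrors. This allows the relations to be studied locally at its codimension-two faces, where the theory of finite complex reflection groups [OS] applies. Their proof needs no computer. It uses Vinberg's description of the reflection group of $\mathbb Z^{13,1}$, his finite-volume criterion, and a classification of the vertices of the polytope, which have seven elliptic and two parabolic types.

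**What is new.** The theorem is Basak's. The new ingredient in the proof is to discard the phases of the coordinates of a root $r$ and to prove
$$\sum_j |r_j|\,y_j\le |r_0|\,y_0$$
for suitable real vectors $y$. This inequality is linear in $y$, so it need only be checked at the ends of a segment. It ignores phases, so it also controls the turns around the mirrors. For $|r_0|>1$ it follows from Cauchy–Schwarz, and for $|r_0|=1$ from the fact that four points meeting every line form a line.

The proof uses no computer, hyperbolic distance estimates, nearest-mirror theorem, Vinberg theory or invariant theory.

**What is borrowed.** The coordinates, and the sorting of roots by $|r_0|$, come from [B1, A2, AB1]. The real normalization of the 26 roots appears in [B2, H]. Lemma 1 is known (compare [B2, Table 1]) and is reproved here. The ideas of contracting towards the projection of the base point and of finishing with a half-plane argument are taken from [B2].

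## 2. The theorem

Put $\omega=e^{2\pi i/3}$, $\theta=i\sqrt3$, $\xi=e^{-\pi i/6}$ and $\mathcal E=\mathbb Z[\omega]$. Then
$$1-\omega=\sqrt3\,\xi,\qquad \xi^2=-\omega,\qquad \xi\omega=i. \tag{1}$$

Let $V=\mathbb C^{14}$ have a basis consisting of $e_0$ and vectors $e_j$, where $j$ always runs over the 13 points of $\mathbb P^2(\mathbb F_3)$. Give $V$ the Hermitian form
$$\langle z,w\rangle=-z_0\bar w_0+\sum_j z_j\bar w_j .$$
For each point $j$ and each line $\ell$ define
$$p_j=\theta e_j,\qquad \ell=e_0+\sum_{j\in\ell}e_j .$$
These 26 vectors have norm 3. We have $\langle p_j,\ell\rangle=\theta$ if $j\in\ell$, and all other pairs are orthogonal. The lattice $L$ is their $\mathcal E$-span. Thus $L\subset\mathcal E^{14}$, and all inner products in $L$ lie in $\theta\mathcal E$.

A *root* is a vector $r\in L$ of norm 3, and $r^\perp$ is its *mirror*. Let $V^\circ$ be the set of vectors of negative norm that lie on no mirror, and let $Y^\circ=\mathbb P(V^\circ)$.

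It is convenient to replace $p_j$ by $ip_j=-\sqrt3\,e_j$. Let $A$ consist of the 13 *points* $-\sqrt3\,e_j$ and the 13 *lines* $\ell$, and identify $A$ with the vertex set of $D$. For distinct $a,b\in A$,
$$\langle a,b\rangle=\begin{cases}-\sqrt3&\text{if $a,b$ are adjacent,}\\ 0&\text{otherwise.}\end{cases}$$
The base point is
$$\tau=(4+\sqrt3;\,1,\dots,1).$$
It is the unique vector with $\langle\tau,a\rangle=-\sqrt3$ for all $a\in A$.

The group $G$ consists of the pairs $(\gamma,g)$, where $g\in\Gamma$ and $\gamma$ is a homotopy class of paths in $Y^\circ$ from $\tau$ to $g\tau$. The product is $(\gamma,g)(\gamma',g')=(\gamma*g\gamma',\,gg')$.

For $a\in A$ and $\lambda\in\mathbb C$, put
$$R_a(\lambda)z=z+\tfrac13(\lambda-1)\langle z,a\rangle a .$$
This map fixes $a^\perp$ pointwise and multiplies $a$ by $\lambda$. The reflection $s_a=R_a(\omega)$ preserves $L$, since $(\omega-1)\theta\in3\mathcal E$. We write $[z,w]$ for the straight segment from $z$ to $w$ in $V$, and also for its image in projective space.

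**Theorem.**

**(a)** *For each $a\in A$, the punctured disc $\{R_a(\lambda)\tau:0<|\lambda|\le1\}$ lies in $V^\circ$. In particular, the meridian $g_a=([\tau,s_a\tau],\,s_a)$ is an element of $G$.*

**(b)** *If $a,b$ are adjacent in $D$, then $g_ag_bg_a=g_bg_ag_b$. Otherwise $g_ag_b=g_bg_a$.*

*Hence $a\mapsto g_a$ defines a homomorphism from the Artin group of $D$ to $G$ that lifts the homomorphism $a\mapsto s_a$ to $\Gamma$.*

Section 5 confirms that these are exactly the group and the meridians of [B2]. We will use two standard observations.

**Local finiteness.** Suppose that $z\ne0$ satisfies $\sum_j|z_j|^2\le c|z_0|^2$ with $c<1$, and that $z$ is orthogonal to a root $r$. Cauchy–Schwarz gives $|r_0|^2\le c(|r_0|^2+3)$, which leaves finitely many $r$. So every vector of negative norm has a neighbourhood that meets only the mirrors passing through that vector.

**Duality.** A polarity of the plane exchanges the points and lines in $A$ and preserves their Gram matrix. Since $A$ spans the nondegenerate space $V$, this permutation extends to a unitary map $\delta$, which fixes $\tau$. The map $i\delta$ sends each $p_j$ to a line and each line to some $-p_j$. So $i\delta$ preserves $L$, and $\delta$ permutes the mirrors.

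## 3. The inequality

For a root $r$ put $n=|r_0|^2$. Since 2 is not a norm in $\mathcal E$, either $n\in\{0,1,3\}$ or $n\ge4$. From $\langle r,r\rangle=3$ and $\langle r,\ell\rangle\in\theta\mathcal E$ we get
$$\sum_j|r_j|^2=n+3,\qquad \sum_{j\in\ell}r_j\equiv r_0\pmod\theta\quad\text{for every line }\ell. \tag{2}$$

**Lemma 1.** *If $n=0$, then $r$ is a unit multiple of some $p_j$. If $n=1$, then there is a line $\ell$ such that $|r_j|=1$ for $j\in\ell$ and $r_j=0$ for $j\notin\ell$.*

*Proof.* Let $S=\{j:r_j\notin\theta\mathcal E\}$. In both cases $|S|\le4$ by (2).

Suppose $n=0$. By (2), no line meets $S$ in exactly one point. If $x\in S$, then each of the four lines through $x$ contains another point of $S$, so $|S|\ge5$. Hence $S$ is empty, and $\sum_j|r_j|^2=3$ gives the claim.

Suppose $n=1$. By (2), every line meets $S$. In particular $S$ contains two distinct points; let $\ell$ be the line joining them. If some $x\in\ell$ were not in $S$, the other three lines through $x$ would supply three more points of $S$, again giving $|S|\ge5$. Hence $\ell\subset S$, and $\sum_j|r_j|^2=4$ gives the claim. ∎

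Now fix distinct $a,b\in A$, and let $q$ be the orthogonal projection of $\tau$ to $a^\perp\cap b^\perp$. Explicitly,
$$q=\tau+k(a+b),\qquad k=\begin{cases}(1+\sqrt3)/2&\text{if $a,b$ are adjacent,}\\ 1/\sqrt3&\text{otherwise.}\end{cases}$$

Suppose that $a=-\sqrt3\,e_x$ is a point. The following table lists $\tau$ and the three possibilities for $q$, with a bound on $Q(y)=\sum_jy_j^2/y_0^2$.

| $y$ | $y_0$ | coordinates $y_j$ | $Q(y)$ is less than |
|---|---|---|---|
| $\tau$ | $4+\sqrt3>\sqrt{26}$ | thirteen 1's | $\frac12$ |
| $q$, with $b=-\sqrt3\,e_{x'}$ | $4+\sqrt3$ | $0$ at $x$ and $x'$; eleven 1's | $\frac12$ |
| $q$, with $b=\ell\not\ni x$ | $4+4/\sqrt3>6$ | $0$ at $x$; $y_0/4$ on $\ell$; eight 1's | $\frac14+\frac8{36}<\frac12$ |
| $q$, with $b=\ell\ni x$ | $(9+3\sqrt3)/2>7$ | $0$ at $x$; $y_0/3$ on $\ell\setminus\{x\}$; nine 1's | $\frac13+\frac9{49}<\frac47$ |

In the last row, the six largest terms of $Q(y)$ sum to less than $\frac13+\frac3{49}<\frac12$. So in every row,
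$$\sum_jy_j^2<\tfrac47\,y_0^2,\qquad\text{and}\qquad \sum_{j\in J}y_j^2<\tfrac12\,y_0^2\quad\text{whenever }|J|\le6. \tag{3}$$

**Lemma 2.** *Let $a$ be a point, let $y\in\{\tau,q\}$, and let $r$ be a root with $r_0\neq0$. Then*
$$\sum_j|r_j|\,y_j\le|r_0|\,y_0. \tag{4}$$
*Equality holds only if $y=q$, $n=1$, and $b$ is the line attached to $r$ by Lemma 1.*

*Proof.* If $n\ge4$, then Cauchy–Schwarz, (2) and (3) give
$$\Big(\sum_j|r_j|y_j\Big)^2<(n+3)\cdot\tfrac47\,y_0^2\le n\,y_0^2 .$$

If $n=3$, at most six of the $r_j$ are nonzero. Cauchy–Schwarz over those indices gives
$$\Big(\sum_j|r_j|y_j\Big)^2<6\cdot\tfrac12\,y_0^2=n\,y_0^2 .$$

If $n=1$, let $\ell$ be the line from Lemma 1. Then (4) says that $\langle y,\ell\rangle\le0$. We have $\langle\tau,\ell\rangle=-\sqrt3$ and $\langle q,b\rangle=0$. For $\ell\ne b$ we have $\langle q,\ell\rangle=-\sqrt3+k\langle a+b,\ell\rangle\le-\sqrt3$. ∎

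**Proposition 3.** *Let $a,b$ be any two distinct elements of $A$, and put $y_\varepsilon=(1-\varepsilon)q+\varepsilon\tau$.*

1. *If $0<\varepsilon\le1$ and $0<|\lambda|\le1$, then $R_a(\lambda)y_\varepsilon\in V^\circ$. In particular, $[y_\varepsilon,s_ay_\varepsilon]\subset V^\circ$.*
2. *The vector $q$ has negative norm. It lies on no mirrors other than $a^\perp$, $b^\perp$ and, if $a,b$ are adjacent, $(b+\xi^{\pm1}a)^\perp$.*

*Proof.* By duality we may assume that $a=-\sqrt3\,e_x$ is a point. Then $R_a(\lambda)$ multiplies the $x$-th coordinate by $\lambda$ and leaves the others unchanged. By (3), both $\tau$ and $q$ lie in the convex cone of real vectors with negative norm and positive zeroth coordinate.

(1) The vector $y=y_\varepsilon$ lies in the same cone and has positive coordinates. Inequality (4) is linear in $y$, holds at $q$, and is strict at $\tau$. So it is strict at $y$.

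The vector $z=R_a(\lambda)y$ satisfies $z_0=y_0$ and $0<|z_j|\le y_j$, so it has negative norm. For a root $r$ with $r_0\neq0$,
$$|\langle z,r\rangle|\ \ge\ |r_0|\,y_0-\sum_j|r_j|\,y_j\ >\ 0 .$$
By Lemma 1, the remaining mirrors are the hyperplanes $z_j=0$, and $z$ lies on none of these.

(2) Let $r$ be a root orthogonal to $q$. If $r_0=0$, then $r$ is a multiple of some $e_j$ with $q_j=0$. By the table, its mirror is $a^\perp$ or $b^\perp$.

If $r_0\neq0$, then $\langle q,r\rangle=0$ forces equality in (4). So $b$ is a line $\ell$, the coordinates $r_0$ and $r_j$ for $j\in\ell$ are units, and the other coordinates vanish. Scale $r$ so that $r_0=1$. Then
$$\sum_{j\in\ell}q_j\bar r_j=q_0=\sum_{j\in\ell}q_j .$$
Taking real parts shows that $r_j=1$ for all $j\in\ell\setminus\{x\}$.

If $x\notin\ell$, this says $r=b$. If $x\in\ell$, it says $r=b+(u-1)e_x$ for a unit $u$. By (2), $u\equiv1\pmod\theta$, so $u\in\{1,\omega,\bar\omega\}$. By (1), $r$ is then $b$ or $b+\xi^{\pm1}a$. ∎

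## 4. Proof of the theorem

Part (a) is Proposition 3(1) with $\varepsilon=1$. For part (b), fix $a\ne b$ and write $s=s_a$ and $t=s_b$.

**The relation as a polygon.** Both $s$ and $t$ fix $a^\perp\cap b^\perp$ pointwise. On its orthogonal complement we use as coordinates the linear forms
$$\alpha(z)=-\langle z,a\rangle/\sqrt3,\qquad \beta(z)=-\langle z,b\rangle/\sqrt3 .$$
At $y_\varepsilon$ we have $(\alpha,\beta)=(\varepsilon,\varepsilon)$.

If $a,b$ are not adjacent, then $s(\alpha,\beta)=(\omega\alpha,\beta)$ and $t(\alpha,\beta)=(\alpha,\omega\beta)$, so $st=ts$. In this case let $\Pi(y)$ be the closed polygon in $V$ with successive vertices
$$y,\quad sy,\quad sty=tsy,\quad ty .$$

If $a,b$ are adjacent, then (1) gives
$$s(\alpha,\beta)=(\omega\alpha,\ \beta+\xi\alpha),\qquad t(\alpha,\beta)=(\alpha+\xi\beta,\ \omega\beta).$$
Both $sts$ and $tst$ send $(\alpha,\beta)$ to $(i\beta,i\alpha)$, so $sts=tst$. In this case let $\Pi(y)$ have successive vertices
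$$y,\quad sy,\quad sty,\quad stsy=tsty,\quad tsy,\quad ty .$$

By the product rule in $G$, the two halves of $\Pi(\tau)$ are the paths representing the two sides of the desired relation. It therefore suffices to contract the loop $\Pi(\tau)$ in $V^\circ$.

**Shrinking the polygon.** Every edge of $\Pi(y_\varepsilon)$ is the image of $[y_\varepsilon,sy_\varepsilon]$ or $[y_\varepsilon,ty_\varepsilon]$ under an automorphism of $L$. Proposition 3(1), applied to $(a,b)$ and to $(b,a)$, shows that $\Pi(y_\varepsilon)\subset V^\circ$ for $0<\varepsilon\le1$. So all these loops are freely homotopic in $V^\circ$ to $\Pi(y_1)=\Pi(\tau)$.

Choose a convex neighbourhood $N$ of $q$ that consists of vectors of negative norm and meets only the mirrors through $q$. Since $s$ and $t$ fix $q$, we can fix $\varepsilon>0$ so small that $\Pi(y_\varepsilon)\subset N$.

**Contracting the small polygon.** Let $F=\{\alpha,\beta\}$ in the non-adjacent case, and $F=\{\alpha,\ \beta,\ \beta+\xi\alpha,\ \alpha+\xi\beta\}$ in the adjacent case. By Proposition 3(2), every mirror meeting $N$ is the kernel of some $f\in F$. Let $H$ be the open half-plane $\{\zeta\in\mathbb C:\operatorname{Re}\zeta+\operatorname{Im}\zeta>0\}$. Then
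$$C=\{z\in N: f(z)\in H\text{ for all }f\in F\}$$
is a convex subset of $V^\circ$.

We claim that $C$ contains the vertices of $\Pi(y_\varepsilon)$. The values of $f$ at these vertices are $\varepsilon$ times its values at the vertices of $\Pi(\tau)$, so it suffices to show that the latter values lie in $H$. In the non-adjacent case they are $1$ and $\omega$. In the adjacent case they are as follows.

| vertex | $\alpha$ | $\beta$ | $\beta+\xi\alpha$ | $\alpha+\xi\beta$ |
|---|---|---|---|---|
| $\tau$ | $1$ | $1$ | $1+\xi$ | $1+\xi$ |
| $s\tau$ | $\omega$ | $1+\xi$ | $1+\xi+i$ | $\xi$ |
| $st\tau$ | $\omega+i$ | $\xi$ | $\xi+i+i\xi$ | $i$ |
| $sts\tau$ | $i$ | $i$ | $i+i\xi$ | $i+i\xi$ |

The vertices $t\tau$ and $ts\tau$ give the same values as $s\tau$ and $st\tau$, with the roles of $\alpha$ and $\beta$ exchanged.

Every value is a nonempty sum of numbers from $\{\xi,\ 1,\ i\xi,\ i,\ \omega\}$. These have arguments $-30^\circ,\ 0^\circ,\ 60^\circ,\ 90^\circ,\ 120^\circ$, all strictly between $-45^\circ$ and $135^\circ$. So every value lies in $H$.

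Thus $\Pi(y_\varepsilon)$ lies in the convex set $C\subset V^\circ$ and contracts there. This proves the theorem. ∎

## 5. Agreement with Basak's formulation

This section only translates conventions.

**The lattice and base point.** Basak uses the form $(z,w)\mapsto-\langle w,z\rangle$. For this form, the vectors $e^{\pi i/3}p_j$ and $\ell$ have norm $-3$. A point vector has product $2+\omega$ with an incident line vector, and all other pairs are orthogonal. This is the Gram matrix from which $L$ is constructed in [B2, 2.5 and 3.1]. His base point $\bar\rho$ is proportional to
$$\sum_je^{\pi i/3}p_j+\xi\sum_\ell\ell=\xi\sum_{a\in A}a=\xi\,(4-\sqrt3)\,\tau .$$

**The meridians.** The projection of $\tau$ to $a^\perp$ is $R_a(0)\tau$. Basak defines his meridian by any path from $\tau$ to $s_a\tau$ in the geodesic triangle with vertices $\tau$, $R_a(0)\tau$ and $s_a\tau$, avoiding the vertex $R_a(0)\tau$.

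In the coordinate $\lambda$, the complex geodesic containing this triangle is a Poincaré disc centred at $0$. Both his paths and our segment lie in the sector
$$0<|\lambda|\le1,\qquad 0\le\arg\lambda\le2\pi/3 .$$
This sector is convex, and it misses the mirrors by part (a) of the theorem. So his meridian is well defined and equals $g_a$. The same applies to the meridians of [AB1, AB2].

**The mirrors.** For completeness, we recall why every complex reflection of $L$ in a vector of positive norm is a reflection in a root.

The lattice $L$ contains $\theta\mathcal E^{14}$, and $K=L/\theta\mathcal E^{14}$ is a self-orthogonal subspace of $\mathbb F_3^{14}$. The incidence matrix $M$ of the plane satisfies $MM^{T}=3I+U$, where $U$ is the all-ones matrix. Hence $|\det M|=4\cdot3^6$, so $M$ has rank at least 7 modulo 3. It follows that $K=K^\perp$, which means that $L$ equals $\theta$ times its dual lattice.

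Consequently $\langle L,r\rangle=\theta\mathcal E$ for every primitive $r\in L$. Suppose such an $r$ has positive norm and a reflection in $r$ with eigenvalue $u\ne1$ preserves $L$. Then $(u-1)\theta/\langle r,r\rangle$ is a nonzero element of $\mathcal E$, so $\langle r,r\rangle\le2\sqrt3$. Norms in $L$ are multiples of 3, so $r$ is a root.
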